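\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{\bf The Kaluza-Klein Metric from\\ Unobservable Extra Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We assume only that the world lines of freely falling particles do not reveal
their position in the extra dimensions, and determine the metrics with this
property. With one closed extra dimension, the metric is either Kaluza's or a
warped product without electromagnetic field. The cylinder condition, the
Lorentz force and the homogeneous Maxwell equations thus follow from one
assumption. With any number of compact extra dimensions and a generic field
strength, the same assumption forces the internal space to be locally a Lie
group and the metric to be that of non-abelian Kaluza-Klein theory. Neither the
group nor a four dimensional metric is supplied in advance. Null geodesics alone
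give the same result up to a conformal factor.
\end{abstract}

\section{Introduction}
Kaluza's unification of gravity and electromagnetism \cite{Kaluza} adds a
dimension to space-time and then requires that nothing depend on it. Einstein
and Bergmann \cite{EB} already found this cylinder condition artificial. It has
since been treated in three ways: it has been postulated, it has been dropped,
and attempts have been made to derive it.

The Kaluza-Klein (KK) theory postulates it. In five dimensions the line element
is \cite{Kaluza,Klein,Thiry}
\begin{equation}
d\hat s^2=g_{\mu\nu}dx^\mu dx^\nu+\phi^2(dy+A_\mu dx^\mu)^2, \label{kk}
\end{equation}
where $g_{\mu\nu}$, $\phi$ and $A_\mu$ depend on $x$ only. To obtain Yang-Mills
fields one chooses a Lie group $G$, with left invariant forms $\sigma^a$, and
writes \cite{DeWitt,Kerner,CF}
\begin{equation}
d\hat s^2=g_{\mu\nu}(x)dx^\mu dx^\nu+\gamma_{ab}(x)
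\big(\sigma^a+A^a_\mu(x)dx^\mu\big)\big(\sigma^b+A^b_\nu(x)dx^\nu\big).
\label{ym}
\end{equation}
A small internal space justifies these forms as low energy approximations.
Cianfrani and Montani \cite{CM} relate gauge symmetry to the unobservability of
the extra dimensions, but they begin with a homogeneous internal space and a KK
metric.

Theories without the cylinder condition are reviewed in \cite{OW}. The motion of
particles in them is well understood \cite{Ponce}. In particular, Baptista
\cite{Baptista}, building on O'Neill \cite{ONeill}, has treated an arbitrary
Riemannian submersion, whose gauge group may be the whole diffeomorphism group
of the internal space. The classical criteria for a finite dimensional group to
emerge require totally geodesic fibres \cite{Hermann} or constant curvature
\cite{GG}. In the inverse direction, Burns and Matveev \cite{BM,Matveev} showed
that the unparametrized trajectories of a charged particle in a nonzero magnetic
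field determine the metric and the field up to scale. There, however, the fields
live on the base from the start.

A derivation of the cylinder condition was proposed by Borzou and Sepangi
\cite{BS}. They assume $\hat\Gamma^4_{AB}=0$, argue that particles are then
unaware of the fifth dimension, and on this ground set $\partial_4=0$. The last
step is not proved, and the assumption is very restrictive. Their relation
$\partial_\mu\hat g_{\nu4}+\partial_\nu\hat g_{\mu4}
=2\Gamma^\lambda_{\mu\nu}\hat g_{\lambda4}$ is Killing's equation for the
potential $\hat g_{\mu4}$, so in Minkowski space it allows only uniform fields.
More recently H\'elein \cite{Helein} has given a variational principle which
produces both the fibration and the symmetry. In it the Lie algebra is chosen
beforehand, and its structure equations are enforced by Lagrange multipliers.

These works leave open the converse of Kaluza's argument. A symmetry makes the
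extra coordinates unobservable, but must unobservable coordinates come from a
symmetry? In this paper we turn the physical idea of \cite{BS} into a precise
assumption about world lines and answer this question. Reading a geometry from
its unparametrized geodesics is an idea of Weyl and of Ehlers, Pirani and Schild
\cite{EPS}; to our knowledge the converse proved here is new. The assumption is
stated in section 2. Section 3 solves the problem completely for one closed
extra dimension. Section 4 contains the main result, which derives (\ref{ym}),
including the group $G$, for any number of extra dimensions under a genericity
condition. We also show that this condition cannot be omitted. Section 5
recovers the gauge transformations.

\section{Higher Dimensional Riemannian Space-Time}
Let $\pi:\hat M\to M$ be a fibre bundle over a connected manifold of dimension
$n\geq4$, with connected fibres of dimension $k\geq1$. The physical case is
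$n=4$. Let $\hat g$ be a metric of signature $(-,+,\dots,+)$ on $\hat M$ for
which the fibres are spacelike. Everything is smooth, and no metric is given on
$M$. We use coordinates $x^\mu$ on $M$ and $z^i$ along the fibres. A vector is
\emph{vertical} if it is tangent to a fibre, and a quantity is \emph{basic} if
it depends on $x$ only. Completing the square gives
\begin{equation}
d\hat s^2=\tilde g_{\mu\nu}dx^\mu dx^\nu+\tilde\gamma_{ij}
(dz^i+A^i_\mu dx^\mu)(dz^j+A^j_\nu dx^\nu),
\end{equation}
where all the coefficients depend on both $x$ and $z$.

\subsection{The Setup}
By the \emph{world line} of a geodesic through $p\in\hat M$ we mean the germ at
$\pi(p)$ of its projection to $M$, taken as an unparametrized curve. Our
assumption is the following.
\begin{quote}
(T) \emph{The set of world lines of the timelike geodesics through $p$ is the
same for all points $p$ of a fibre.}
\end{quote}
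In other words, no observed trajectory excludes any position in the extra
dimensions. In some models all particles are massless in the higher dimensional
sense \cite{Baptista}, so we also consider an alternative.
\begin{quote}
(N) \emph{The set of world lines of the null geodesics through $p$ is the same
for all points $p$ of a fibre.}
\end{quote}
If the fibres are locally spanned by vertical conformal Killing vectors, then
(N) holds, because their flows preserve $\pi$ and map null geodesics to null
geodesics. If these vectors are homothetic, (T) holds for the same reason. Our
task is to prove the opposite implications.

The tangent lines of the world lines in (T) are the timelike lines of
$\tilde g_{\mu\nu}(x,z)$, and those in (N) are its causal lines. Either
assumption therefore makes the light cone of $\tilde g$ independent of $z$.
Hence $\tilde g=e^{2u}g$ for a function $u(x,z)$ and a metric $g$ on $M$. We fix
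such a $g$, use it to move Greek indices, and write
\begin{equation}
\hat g=e^{2u}\hat g_0,\qquad
\hat g_0=g_{\mu\nu}(x)dx^\mu dx^\nu+\gamma_{ij}
(dz^i+A^i_\mu dx^\mu)(dz^j+A^j_\nu dx^\nu).
\end{equation}
At this stage $\gamma_{ij}$ and $A^i_\mu$ still depend on $z$. We define the
horizontal vectors and the field strength by
\begin{equation}
D_\mu=\partial_\mu-A^i_\mu\partial_i,\qquad
\mathcal F_{\mu\nu}=-[D_\mu,D_\nu].
\end{equation}
Each $\mathcal F_{\mu\nu}$ is a vertical vector field.

We need the geodesic equations \cite{ONeill,Baptista} in Hamiltonian form. Let
$p_\mu$ and $\zeta_i$ be the momenta conjugate to $x^\mu$ and $z^i$, and put
\begin{equation}
v_\mu=p_\mu-A^i_\mu\zeta_i,\qquad V=\gamma^{ij}\zeta_i\zeta_j,\qquad
2H=v^\mu v_\mu+V.
\end{equation}
A \emph{state} is a point $(x,z,v,\zeta)$ of phase space with $(v,\zeta)\neq0$.
It is timelike if $H<0$ and null if $H=0$. The Hamiltonian of $\hat g$ is
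$e^{-2u}H$. Up to parametrization, the geodesics are therefore the integral
curves of
\begin{equation}
X=\{\,\cdot\,,H\}-2H\{\,\cdot\,,u\}.
\end{equation}
Since $XH=2H\,Xu$, the field $X$ is tangent to the null states.

For a vertical vector field $K$ write $Q_K=\zeta_iK^i$. The Poisson brackets are
$\{v_\mu,v_\nu\}=Q_{\mathcal F_{\mu\nu}}$ and $\{Q_K,v_\mu\}=Q_{[D_\mu,K]}$.
They give $\dot x^\mu=v^\mu$ and
\begin{align}
\frac{\nabla v_\mu}{dt}&=f_\mu\equiv Q_{\mathcal F_{\mu\nu}}v^\nu
-\tfrac12V_\mu+2H\,D_\mu u, \label{force}\\
XQ_K&=v^\mu Q_{[D_\mu,K]}+\tfrac12\{Q_K,V\}+2H\,Ku. \label{charge}
\end{align}
Here $\nabla$ is the connection of $g$ and $V_\mu=\{V,v_\mu\}$. Both $V_\mu$ and
$\{Q_K,V\}$ are quadratic in $\zeta$ and independent of $v$.

\section{Electromagnetism}
We begin with $k=1$ and show the following.
\begin{quote}
{\bf Result I.} \emph{Assumption (N) holds if and only if $\hat g$ is locally
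conformal to a metric (\ref{kk}). If the fibres are circles, (T) holds if and
only if either $\hat g$ has the form (\ref{kk}) near every point, or it has the
form $W(y)^2\big(g_{\mu\nu}(x)dx^\mu dx^\nu+dy^2\big)$ near every point.}
\end{quote}
For the warped product, (\ref{force}) gives $f_\mu=0$. The world lines in (T)
are then just the timelike geodesics of $g$, so (T) holds. Together with the
remark in section 2.1, this proves sufficiency.

For necessity, put $\vartheta=\sqrt{\gamma_{11}}\,(dz^1+A^1_\mu dx^\mu)$, let
$E$ be the vertical vector with $\vartheta(E)=1$, and decompose
\begin{equation}
d\vartheta=\Phi+\alpha\wedge\vartheta,\qquad
\Phi=\tfrac12\Phi_{\mu\nu}dx^\mu\wedge dx^\nu,\qquad \alpha=\alpha_\mu dx^\mu.
\label{dtheta}
\end{equation}
Then $\mathcal F_{\mu\nu}=\Phi_{\mu\nu}E$ and $[D_\mu,E]=-\alpha_\mu E$. With
$q=Q_E$ we have $V=q^2$ and $V_\mu=-2q^2\alpha_\mu$.

Fix a unit timelike $v$, and let $\perp$ denote projection orthogonal to it. By
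(\ref{force}), the world lines tangent to $v$ have the curvature vectors
\begin{equation}
C(q)=q\,\Phi v+q^2\beta^\perp-(Du)^\perp,\qquad
\beta_\mu=\alpha_\mu+D_\mu u. \label{curv}
\end{equation}
Timelike geodesics correspond to $|q|<1$ and null geodesics to $q=\pm1$.

Under (N), the pair $C(\pm1)=\alpha^\perp\pm\Phi v$ is the same at all points of
a fibre, for every $v$. Its midpoint shows that $\alpha$ is basic. The vector
$\Phi v$ is fixed up to sign and the fibre is connected, so $\Phi$ is basic too.

Under (T), it is the set $\{C(q):|q|<1\}$ that is the same along a fibre. We
first note that if $\Phi\neq0$ and $\beta\neq0$, then $\Phi v$ and $\beta^\perp$
are independent for an open dense set of $v$. Otherwise
$\Phi v\wedge\beta\wedge v=0$ identically. For each non-null $e\perp\beta$ we
would then have $\Phi(e,v)=0$ for all $v\perp e$, and hence $\Phi e=0$. Such
vectors $e$ span a hyperplane, so the two-form $\Phi$ would vanish.

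For generic $v$ the set in question is thus one of the following:
\begin{itemize}
\item an open arc of a parabola, if $\Phi\neq0$ and $\beta\neq0$;
\item an open segment, if $\Phi\neq0$ and $\beta=0$;
\item a half-open segment, if $\Phi=0$ and $\beta\neq0$;
\item a point, if $\Phi=0$ and $\beta=0$.
\end{itemize}
In the first three cases $C(\pm1)$ are its missing ends. The point $C(0)$ is,
respectively, the point where the tangent is parallel to the chord, the
midpoint, and the included end. The set therefore determines $\{C(\pm1)\}$ and
$C(0)$ in all four cases. We compare two points of a fibre using those $v$ which
are generic for both, and extend to all $v$ by continuity. It follows that
$\alpha$, $\Phi$ and also $D_\mu u$ are basic.

Under either assumption we may now differentiate (\ref{dtheta}) and separate the
terms containing $\vartheta$. This yields
\begin{equation}
d\alpha=0,\qquad d\Phi=\alpha\wedge\Phi.
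\end{equation}
The first equation is the familiar criterion for a rigid flow to be isometric
\cite{GG}. Locally $\alpha=d\log\phi$, and for $F=\Phi/\phi$ the second equation
reads
\begin{equation}
\nabla_{[\lambda}F_{\mu\nu]}=0.
\end{equation}
These are the homogeneous Maxwell equations. Writing $F=dA$ on $M$, we see from
(\ref{dtheta}) that $\vartheta/\phi-A$ is closed. Thus $\vartheta=\phi(dy+A)$,
and $\hat g_0$ has the form (\ref{kk}). This settles (N).

It remains to find $u$ when (T) holds and the fibres are circles. Over a small
ball in $M$ the coordinate $y$ is periodic, and $\partial_y$ commutes with
$D_\mu=\partial_\mu-A_\mu\partial_y$. The function $\chi=\partial_yu$ has zero
mean on each fibre and satisfies $D_\mu\chi=\partial_yD_\mu u=0$. It is
therefore constant along horizontal curves. The set of points of $M$ over which
$\chi\equiv0$ is consequently open and closed. If this set is not empty, $u$ is
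basic and can be absorbed in $g$ and $\phi$. There are three cases.

If $F\neq0$ at some $x$, then $F_{\mu\nu}\chi=-[D_\mu,D_\nu]u$ is basic. So
$\chi$ is constant over $x$, and hence zero there.

Next let $F\equiv0$, and $\beta\neq0$ at some $x$. Along a geodesic put
$q=\zeta/(\phi\sqrt{-v^\mu v_\mu})$, with $\zeta$ conjugate to $y$. Where $v$ is
not parallel to $\beta$, equation (\ref{curv}) determines $q^2$ from the world
line. Equation (\ref{charge}) gives $\dot\zeta=2H\chi$. In terms of the proper
time $\tau$ of $g$ we then find
\begin{equation}
\frac{dq^2}{d\tau}=\frac{2q(q^2-1)}{\phi}\,\chi+\cdots,
\end{equation}
where the omitted terms depend only on $x$, $dx/d\tau$ and $q^2$. A world line
with $0<q^2<1$ thus determines $|\chi|$. By (T), $|\chi|$ is constant over $x$,
and so again $\chi=0$ there.

Finally let $F\equiv0$ and $\beta\equiv0$. We may take $A=0$, and then
$\phi e^u$ is a function $W(y)$. Renaming $\phi^{-2}g$ as $g$ gives the warped
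product. This completes the proof of Result I.

The rest of the unification is now the classical reduction \cite{Thiry,OW}. For
the metric (\ref{kk}) the charge $\zeta$ is conserved, and (\ref{force}) becomes
\begin{equation}
\frac{\nabla v_\mu}{dt}=\zeta F_{\mu\nu}v^\nu+\zeta^2\phi^{-3}\partial_\mu\phi .
\end{equation}
The rest masses $\sqrt{-v^\mu v_\mu}$ are all constant exactly when $\phi$ is
constant, and only the Lorentz force then remains. For $\phi=1$ and $n=4$, the
equations $\hat G=\kappa\hat T$ in the frame $(D_\mu,\partial_y)$ are
\begin{align}
G_{\mu\nu}-\tfrac12\big(F_{\mu\lambda}F_\nu{}^\lambda
-\tfrac14g_{\mu\nu}F^2\big)&=\kappa\hat T_{\mu\nu},\\
\tfrac12\nabla^\nu F_{\mu\nu}&=\kappa\hat T_{\mu y},\label{max}\\
\tfrac38F^2-\tfrac12R&=\kappa\hat T_{yy},\label{yy}
\end{align}
where $F^2=F_{\mu\nu}F^{\mu\nu}$. If $\hat T_{yy}$ is left free, as in
\cite{BS}, these are the full Einstein-Maxwell equations, with no restriction on
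the potential. In the coordinate frame, (\ref{max}) acquires $A_\mu$ times
(\ref{yy}). This displays the term $-\frac12RA_\mu$ which \cite{BS} proposes as
a correction to Maxwell's equations. In the present theory it cancels by
(\ref{yy}) and has no physical effect.

\section{Yang-Mills Fields}
For general $k$ the curvature of a world line cannot determine the $k$ internal
momenta, so higher derivatives have to be used. There is a second difficulty.
Moving a particle along a fibre without changing its world line requires a
change of its internal momenta. This change might be nonlinear and might depend
on the velocity, in which case it does not come from a transformation of
$\hat M$.

Some condition is clearly needed, since the product of a space-time with any
Riemannian manifold satisfies (T). We shall require that a small charge, in any
internal direction, deflects almost every light ray. For a tensor $T$ on $M$
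whose components are vertical vector fields, let $\mathcal D_\lambda T$ be
$[D_\lambda,T]$ together with the usual Christoffel terms of $g$. Put
\begin{equation}
S^{(r)}_\mu(v)=v^{\lambda_1}\cdots v^{\lambda_r}v^\nu\,
\mathcal D_{\lambda_1}\cdots\mathcal D_{\lambda_r}\mathcal F_{\mu\nu}.
\end{equation}
Fix $p\in\hat M$ and an integer $m\geq0$. We call a complex null vector $v\neq0$
of $g$ \emph{blind} if there is a complex covector $\eta\neq0$ on the fibre such
that
\begin{equation}
\eta\big(S^{(r)}_\mu(v)\big)\ \mbox{is a multiple of}\ v_\mu,\qquad
r=0,\dots,m. \label{blind}
\end{equation}
We call $p$ \emph{regular} if, for some $m$, there is a three dimensional
complex subspace $\Pi\subset\mathbb C^n$ which contains no blind vector.

Regularity is an open condition, because the null directions in $\Pi$ form a
compact set. For $n=4$ it says that only finitely many complex null directions
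are blind. For $n=4$ and $k=1$ it holds wherever $\mathcal F\neq0$, since a
nonzero real two-form has at most four complex null eigendirections. We show in
section 4.3 that it is generic for every gauge group.
\begin{quote}
{\bf Result II.} \emph{Let $p$ be regular. Assumption (N) holds near $p$ if and
only if $\hat g=e^{2u}\hat g_0$ near $p$, where $\hat g_0$ has the form
(\ref{ym}) for some Lie group $G$ of dimension $k$. Assumption (T) holds near
$p$ if and only if, in addition, $u$ can be chosen to be a local homomorphism
$G\to\mathbb R$. If (T) holds on $\hat M$ and the fibres are compact, then
$\hat g$ itself has the form (\ref{ym}) near every point of the fibre through
$p$.}
\end{quote}
Sufficiency was explained in section 2.1. Sections 4.1 and 4.2 prove necessity.

\subsection{Geodesics with the Same World Line}
Define one-forms on phase space by
\begin{equation}
\omega_0^{\mu\nu}=v^\mu dx^\nu-v^\nu dx^\mu,\qquad
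\omega_{r+1}=\mathcal L_X\omega_r .
\end{equation}
If a variation $Y$ of the initial state changes the trajectory by $\delta x(t)$,
then $\omega_r(Y)$ is the $r$th derivative of $\dot x\wedge\delta x$ at $t=0$.
We call a variation \emph{internal} if it has the form
$Y=\delta z^i\,\partial/\partial z^i+\delta\zeta_i\,\partial/\partial\zeta_i$ at
fixed $x$ and $v$. For such $Y$ we study the linear equations
\begin{equation}
\omega_r(Y)=0,\qquad r=0,1,2,\dots \label{sys}
\end{equation}
Their coefficients are polynomials in $w=(v,\zeta)$, so they make sense for
complex $w$. Trajectories with complex $w$ are understood as formal power series
in $t$. If $(\delta z,\delta\zeta)$ is a solution at $w$, then
$(\delta z,s\,\delta\zeta)$ is a solution at $sw$.

Our aim is to show, in three steps, that (\ref{sys}) can be solved for any
$\delta z$ with $\delta\zeta$ linear in $\zeta$ and independent of $v$.

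\medskip\noindent\emph{Uniqueness at a neutral light ray.}
Let $v$ be null and not blind. We claim that at $w=(v,0)$ the equations
(\ref{sys}) with $r\leq m+2$ have no nonzero solution with $\delta z=0$.

The trajectory through $w$ has $\zeta=0$ and is the horizontal lift of a null
geodesic of $g$. Write $\eta(t)=\delta\zeta(t)$. The variation of $H$ vanishes
initially, and by $XH=2H\,Xu$ it stays zero. Linearizing (\ref{charge}) and
(\ref{force}) therefore gives
\begin{equation}
\frac d{dt}\,\eta(K)=v^\mu\eta([D_\mu,K]),\qquad
\Big(\frac{\nabla^2\delta x}{dt^2}+R(\delta x,v)v\Big)_\mu
=\eta(\mathcal F_{\mu\nu})v^\nu . \label{lin}
\end{equation}
The equations with $r\leq m+2$ say that $\delta x=\psi(t)v+O(t^{m+3})$ for some
scalar $\psi$. The second equation of (\ref{lin}) then gives
$\eta(\mathcal F_{\mu\nu})v^\nu=\ddot\psi\,v_\mu+O(t^{m+1})$. By the first
equation, the $r$th covariant derivative of the left side is
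$\eta(S^{(r)}_\mu)$. Hence $\eta(0)$ satisfies (\ref{blind}), and it must
vanish.

\medskip\noindent\emph{Existence near that ray.}
Let $p=(x,z_0)$. The blind vectors lie in a proper algebraic subset of the
irreducible complex null cone, so some real null vector $v_*$ is not blind.
Choose coordinates in which $dx^0$ is timelike, and normalize $v^0=1$. For
$\ell\geq m+2$, let $\Psi_z(w)$ be the Taylor polynomial of order $\ell$ of the
world line issuing from $(x,z,w)$, written as a graph over $x^0$. Its first
order part is $v$. A variation of $(z,w)$ lies in the kernel of $d\Psi$ exactly
when it is internal and satisfies (\ref{sys}) for $r\leq\ell$.

By the previous step, $\Psi_{z_0}$ is an immersion at $(v_*,0)$. For all $z$
near $z_0$ and all $\ell\geq m+2$, the map $\Psi_z$ therefore embeds a fixed set
$O\times B$. Here $O$ is an open neighbourhood of $v_*$ and $B$ is a closed ball
about $\zeta=0$. A causal state obeys $V\leq-v^\mu v_\mu$. After shrinking $O$,
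\emph{every} causal state with $v\in O$ thus has $\zeta$ in the interior of $B$.
In the rest of this step we consider only states and Taylor polynomials with
$v\in O$.

Under (N), the image of the null states under $\Psi_z$ is a submanifold
independent of $z$. Under (T), the same is true of the image of the timelike
states. It is then also true of the image of the null states, for this is the
closure of the timelike image with the timelike image removed.

Now take a null state $w$ at $p$, or under (T) a timelike one, and take any
$\delta z$. Choose a curve $(z(s),w(s))$ of states of the same causal type
through it, with $z'(0)=\delta z$. The curve $\Psi_{z(s)}(w(s))$ lies in the
fixed submanifold just described. Its velocity therefore equals
$d\Psi_{z_0}(\delta w)$ for some $\delta w$ tangent to the states of that type
at $p$. The variation $Y=(\delta z,\,w'(0)-\delta w)$ lies in the kernel of
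$d\Psi$. It is determined by $\delta z$ already for $\ell=m+2$, so it does not
depend on $\ell$. Thus $Y$ is internal and solves all of (\ref{sys}). When $w$
is null it also satisfies
\begin{equation}
YH=0. \label{shell}
\end{equation}

\medskip\noindent\emph{Linearity.}
Let $\mathcal C$ be the complex cone $H=0$ in $\mathbb C^{n+k}$ under (N), and
all of $\mathbb C^{n+k}$ under (T). Let $Z\subset\mathcal C$ be the algebraic
cone of those $w$ at which the equations with $r\leq m+2$ have a nonzero
solution with $\delta z=0$. By the first step, $Z\cap\{H=0\}$ meets the three
dimensional space $\Pi\times\{0\}$ only at the origin. Its dimension is
therefore at most $n+k-3$. In both cases it follows that $Z$ has codimension at
least two in $\mathcal C$.

Fix $\delta z$, and regard any finite part of (\ref{sys}) as an inhomogeneous
system for the $k$ unknowns $\delta\zeta_i$. By the second step and scaling, the
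minors of order $k+1$ of its augmented matrix vanish on a nonempty open set of
real points of $\mathcal C$. They therefore vanish on all of $\mathcal C$. So on
$\mathcal C\setminus Z$ the system (\ref{sys}) has a unique solution
$\delta\zeta(w)$. It is holomorphic by Cramer's rule and homogeneous of degree
one.

We now use two standard facts \cite{GH}. A holomorphic function on a complex
manifold extends across an analytic subset of codimension at least two. Every
holomorphic section of $\mathcal O(1)$ on a projective space, or on a smooth
quadric of positive dimension, is given by a linear form. Together they show
that
\begin{equation}
\delta\zeta=\Lambda\zeta+\Lambda'v .
\end{equation}
The matrices $\Lambda$ and $\Lambda'$ are real, since the solution is real at
real states.

By (\ref{shell}), the quadratic form $YV=2YH$ vanishes on an open piece of the
real null cone. It is therefore a constant multiple of $H$. As it vanishes
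identically at $\zeta=0$, the multiple is zero. Its part linear in $v$ is
$2\gamma^{ij}\zeta_i(\Lambda'v)_j$, and so $\Lambda'=0$.

The same argument applies at every point of a small product neighbourhood of
$p$. We obtain vector fields
\begin{equation}
Y_i=\frac\partial{\partial z^i}+\Lambda_{ij}{}^l(x,z)\,\zeta_l\,
\frac\partial{\partial\zeta_j},\qquad Y_iV=0, \label{Y}
\end{equation}
which solve (\ref{sys}) at all null states, and under (T) at all states. The
coefficients are smooth, because Cramer's rule gives $Y_i$ smoothly near the
real null states outside $Z$, and the momenta $\zeta$ of these states span
$\mathbb R^k$.

\subsection{The Gauge Group}
For an internal variation, $\omega_2(Y)=v\wedge Yf$. At null states,
(\ref{force}) and (\ref{Y}) thus give
\begin{equation}
(Y_iQ_{\mathcal F_{\mu\nu}})v^\nu-\tfrac12Y_iV_\mu\ \propto\ v_\mu .
\end{equation}
The first term is odd in $\zeta$ and the second is even, so each is proportional
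to $v_\mu$. For fixed $\zeta\neq0$, the vector $v$ ranges over the hyperboloid
$v^\mu v_\mu=-V$. The first term is also orthogonal to the timelike vector $v$,
and the second does not depend on $v$. Both must vanish, and therefore
\begin{equation}
Y_iQ_{\mathcal F_{\mu\nu}}=0,\qquad Y_iV_\mu=0. \label{YF}
\end{equation}

It follows that $Y_if=0$ at null states. There $[X,Y_i]$ annihilates $x^\mu$ and
$v^\mu$, so it is internal. Since $X$ is tangent to the null states, we also
have on them
\begin{equation}
\omega_r([X,Y_i])=X\big(\omega_r(Y_i)\big)-\omega_{r+1}(Y_i)=0 .
\end{equation}
By uniqueness outside $Z$ and by continuity, $[X,Y_i]$ is a linear combination
of the $Y_j$ at every null state.

Let $\mathcal K$ be the set of vertical vector fields $K$ with $Y_iQ_K=0$ for
all $i$. By (\ref{YF}) it contains the $\mathcal F_{\mu\nu}$. If
$K\in\mathcal K$, the last paragraph shows that $Y_i(XQ_K)=0$ at null states. By
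(\ref{charge}) this means
\begin{equation}
v^\mu\,Y_iQ_{[D_\mu,K]}+\tfrac12Y_i\{Q_K,V\}=0 .
\end{equation}
A hyperboloid lies in no affine hyperplane, so $[D_\mu,K]\in\mathcal K$. Thus
$\mathcal K$ contains all the iterated brackets
$[D_{\lambda_1},\dots[D_{\lambda_r},\mathcal F_{\mu\nu}]\dots]$. By the Jacobi
identity it is also stable under commutation with each of them.

These brackets span the vertical space at $p$, since otherwise every null vector
would be blind. Choose among them a local vertical frame $K_1,\dots,K_k$. A
field $c^aK_a$ belongs to $\mathcal K$ exactly when the $c^a$ are basic. The
frame $e_A=(D_\mu,K_a)$ therefore satisfies
\begin{equation}
[e_A,e_B]=C_{AB}^c(x)K_c,\qquad
\hat g_0^{-1}=g^{\mu\nu}(x)D_\mu\otimes D_\nu+\gamma^{ab}(x)K_a\otimes K_b.
\label{frame}
\end{equation}
The $\gamma^{ab}$ are basic because $V=\gamma^{ab}Q_{K_a}Q_{K_b}$ and $Y_iV=0$.

The symmetry now follows by Cartan's method. Define a connection on the vertical
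bundle by letting the derivative of $\xi$ along $e_A$ be $[e_A,\xi]$. Its
curvature is
\begin{equation}
[C^c_{AB}K_c,\xi]-C^c_{AB}[K_c,\xi]=-\xi(C^c_{AB})K_c=0 .
\end{equation}
Near $p$ there are thus $k$ independent vertical fields $\xi_a$ which commute
with every $e_A$, and every vertical field with this property is a constant
combination of them. In particular they span a Lie algebra. By (\ref{frame})
they are Killing vectors of $\hat g_0$.

Let $G$ be the local group which they generate. Moving a local section of $\pi$
with $G$ identifies a neighbourhood of $p$ with an open subset of $M\times G$,
on which $G$ acts by left translations. An invariant metric on this set has
precisely the form (\ref{ym}). This proves Result II for (N).

Under (T), the equation $v\wedge Y_if=0$ also holds at timelike states. By
(\ref{YF}) it says that $\partial_i(D_\mu u)$ is proportional to every timelike
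$v_\mu$. So $D_\mu u$ is basic, and by induction $Ku$ is basic for every
iterated bracket $K$. Hence
\begin{equation}
e_A(\xi_au)=\xi_a(e_Au)=0 .
\end{equation}
The $\xi_au$ are constants, and $[\xi_a,\xi_b]u=0$. Thus $u$ is the sum of a
local homomorphism $G\to\mathbb R$ and a basic function. The latter can be
absorbed in $\hat g_0$.

For the last assertion, let (T) hold on $\hat M$. Consider the points of the
fibre through $p$ which are regular with the same $m$ and $\Pi$. They form an
open set, and we let $U$ be its component containing $p$. By what we have
proved, the $\hat g_0$ inner products of the iterated brackets are constant on
$U$, and hence on its closure. These inner products determine all linear
relations among the brackets, and therefore determine which vectors are blind.
So $U$ is closed and equals the whole fibre. Each $Ku$ is then constant on the
fibre. If the fibre is compact, $Ku$ vanishes at a maximum of $u$ and hence
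everywhere on it. The constants $\xi_au$ are therefore zero, which completes the
proof.

With $u=0$, equations (\ref{force}) and (\ref{charge}) are the Kerner-Wong
equations \cite{Kerner,Wong}, together with the forces due to the scalars
$\gamma_{ab}$. The Jacobi identity for the $D_\mu$ gives the homogeneous
Yang-Mills equations. The higher dimensional Einstein equations reduce to the
known Einstein-Yang-Mills-scalar system \cite{CF}.

\subsection{The Regularity Condition}
Let us first show that regularity is generic among the metrics (\ref{ym}), for
any $G$ and $g$. In normal coordinates at a point of $M$ take
\begin{equation}
A^a=\big((x^1)^a+(x^2)^{k+a}\big)(x^1dx^2-x^2dx^1),\qquad a=1,\dots,k .
\end{equation}
Along a ray $x=tv$ we have $A^a_\nu v^\nu=0$. The components $\eta_a$ of $\eta$
in the left invariant frame are then constant by (\ref{lin}), and the commutator
term drops out of $\mathcal F_{\mu\nu}v^\nu$. With $\rho=v^1dx^2-v^2dx^1$ we
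find
\begin{equation}
\eta(\mathcal F_{\mu\nu})v^\nu=-\sum_a\eta_a
\big[(a+2)(tv^1)^a+(k+a+2)(tv^2)^{k+a}\big]\rho_\mu .
\end{equation}
All the powers of $t$ are distinct. For $m=2k$, a null $v$ can therefore be
blind only if $\rho_\mu$ is a multiple of $v_\mu$. This requires either
$v^1=v^2=0$ or $v\propto\partial_1\pm i\partial_2$. The space $\Pi$ spanned by
$\partial_0$, $\partial_1$ and $\partial_2+\partial_3$ contains no such null
vector, so the points over the origin are regular.

For this $m$ and $\Pi$, the existence of a blind vector is an algebraic
condition on the Taylor coefficients of $A^a_\mu$ up to order $2k+1$, by
elimination of the projective variables $v$ and $\eta$. The example shows that
the condition is not identically satisfied. Regularity thus holds outside a
proper algebraic subset of these coefficients.

One may ask whether it would be enough that no \emph{real} light ray be blind.
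In general it is not, as the octonionic Hopf fibration \cite{GWZ} shows. Take
$\hat M=\mathbb R\times S^{15}$ with its static product metric and
$M=\mathbb R\times S^8$. On pairs of octonions the projection is
\begin{equation}
(o_1,o_2)\longmapsto\big(|o_1|^2-|o_2|^2,\ 2o_1\bar o_2\big). \label{hopf}
\end{equation}
A great circle through the point $(e,0)$ has the form
$(e\cos s+e_1\sin s,\ e_2\sin s)$, with $e_1\perp e$ and $|e_1|^2+|e_2|^2=1$.
Its projection is
\begin{equation}
\big(1-2|P|^2\sin^2s,\ \ 2P\sin s\cos s+2P'\sin^2s\big),\qquad
P=e\bar e_2,\quad P'=e_1\bar e_2 .
\end{equation}
The octonions are a normed division algebra. Whatever the unit octonion $e$, the
pair $(P,P')$ therefore ranges over all orthogonal pairs with
$|P'|^2=|P|^2(1-|P|^2)$. The group $\mathrm{Spin}(9)$ permutes the fibres
transitively by isometries, so (T) and (N) hold everywhere. No real light ray is
blind, because the transverse acceleration $4e_1\bar e_2$ vanishes for $|e_2|=1$
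only if the vertical velocity $e_1$ does.

Nevertheless this space has no nonzero vertical conformal Killing vector, even
locally. Such a vector preserves $g^{\mu\nu}$ and so is a Killing vector. On
each sphere it is given by a skew $16\times16$ matrix which commutes with the
matrices of the nine quadratic forms in (\ref{hopf}). These are Clifford
generators of the full real matrix algebra, so the skew matrix is zero. The
complex directions in the definition of regularity therefore cannot be dropped
from Result II.

\section{Coordinate transformation}
Assumptions (T) and (N) refer to no coordinates. They are unchanged by all
transformations
\begin{equation}
x'^\mu=x'^\mu(x),\qquad z'^i=z'^i(x,z).
\end{equation}
Let us see how much of this freedom survives in the form (\ref{ym}).

Near a regular point, let $\xi$ be any vertical conformal Killing vector of
$\hat g$. It annihilates $\hat g_0^{-1}(dx^\mu,dx^\nu)=g^{\mu\nu}(x)$, so it is
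a Killing vector of $\hat g_0$. Its flow preserves the horizontal spaces and the
projection $\pi$. It therefore commutes with the $D_\mu$, and hence with the
$K_a$. Thus $\xi$ is a constant combination of the $\xi_a$, and the gauge
algebra is uniquely determined by the geometry.

Apart from coordinates on $M$, a basis of the algebra and the basic part of $u$,
the only choice made was that of a local section. Changing it replaces the group
coordinate $h$ by $h'=h\,s(x)^{-1}$. Since $\sigma=h^{-1}dh$, the potential
becomes
\begin{equation}
A'=sAs^{-1}+ds\,s^{-1},
\end{equation}
which is the Yang-Mills gauge transformation. For $k=1$ it reads
$y'=y-\epsilon(x)$ and $A'=A+d\epsilon$.

If the fifth dimension is not compact, Result II also allows $u=\lambda y$ with
constant $\lambda$. The gauge transformation is then accompanied by the
rescalings $g'=e^{2\lambda\epsilon}g$ and $\phi'=e^{\lambda\epsilon}\phi$, as in
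Weyl's geometry. Reductions along a homothety are known \cite{LLP}. Result II
shows that at regular points they are the only alternative to the cylinder
condition compatible with (T).

\section{Conclusions}
We have proved a converse of the Kaluza-Klein construction. If free fall does
not reveal a particle's position on a closed fifth dimension, and the field
strength is nonzero at even one point, then the metric is Kaluza's everywhere.
This achieves the aim of \cite{BS} with an assumption that is necessary as well
as sufficient, and that admits every electromagnetic field. For any number of
compact extra dimensions, the same assumption produces a Lie group and a
Yang-Mills field over every region where the field strength is regular.

The fibration itself has been assumed, and the argument does not select a
particular group. The octonionic example has $n=9$. Whether real light rays
suffice in the regularity condition when $n=4$ and $k>1$ remains open.

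\end{document}
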